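\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Ad}{\mathbf A}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\Bs}{\mathrm{Bs}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
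\title[Arithmetic purity for complete varieties with a torus action]
{Arithmetic purity of strong approximation for complete varieties with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complete rational variety over a number field on which a split torus acts with complexity one. We prove that the complement of any closed subset of codimension at least two in $X$ satisfies strong approximation with no place omitted. The same holds in any complexity if the rational quotient is a projective space and the quotient map contracts no divisor through its points of indeterminacy. The proof constructs complete rational curves over the ground field, whose degrees are found by a homotopy argument.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $k$ be a number field. Deleting a closed subset of codimension $\ge2$ from a smooth variety changes neither its fundamental group nor its Brauer group. These are the standard sources of obstructions to strong approximation, which suggests the following two questions.

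\begin{question}[Wittenberg {\cite[Question 2.11]{Wit}}]\label{q1}
Suppose that a smooth $k$-variety $X$ satisfies strong approximation off a finite set $S$ of places. Is the same true of $X\setminus Z$ for every closed $Z$ of codimension $\ge 2$?
\end{question}

\begin{question}[Cao--Liang--Xu {\cite[Question 1.2]{CLX}}]\label{q2}
Does the analogous implication hold for strong approximation with Brauer--Manin obstruction, when $\bar k[X]^\times=\bar k^\times$ and $\Pic(X_{\bar k})$ is finitely generated?
\end{question}

The first positive answers concern $S\neq\emptyset$. They cover affine spaces and toric varieties \cite{CX,Wei}, and many simply connected groups and homogeneous spaces \cite{CLX,CH}. For complete $X$ the natural case is $S=\emptyset$. Its study was begun by Chen \cite{Chen}, who treated smooth complete toric varieties, weighted projective spaces and flag varieties. Wei, Xu and Zhu \cite{WXZ} extended this to all smooth toric varieties without non-constant regular functions, and Wang \cite{Wang} to a class of free quotients of open subsets of linear representations. Zhang treated complete intersections of large dimension \cite{Zh1}, and cubic hypersurfaces and del Pezzo surfaces of degree $2$, $3$ and $4$ \cite{Zh2}.

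Here we take $S=\emptyset$ and consider torus actions without a dense orbit. The difficulty lies in the points where the quotient map is undefined. Once they are deleted, a general orbit closure may acquire non-constant regular functions. It then fails strong approximation, so the toric theorem cannot be applied fibre by fibre. Descent does not lead to an affine space either, because the Cox ring has relations \cite{HS}, and their number is unbounded.

\subsection{Notation and terminology}
Varieties are separated and geometrically integral, and $X_{sm}$ is the smooth locus of $X$. We write $\Ad_k$ for the adeles of $k$ and $\Ad_k^S$ for the adeles away from $S$.

\begin{definition}
A variety $X$ satisfies \emph{strong approximation off $S$} if $X(k)$ is dense in the image of $X(\Ad_k)$ in $X(\Ad_k^S)$. It satisfies \emph{arithmetic purity} if $U(k)$ is dense in $U(\Ad_k)$ for every open $U\subset X$ whose complement has codimension $\ge2$.
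\end{definition}

Throughout, $T$ is a split torus with character lattice $M$ and cocharacter lattice $N$. The value of $v\in N$ at a scalar $a$ is written $a^v$. Let $T$ act faithfully on a normal variety $X$. The \emph{complexity} is $c=\dim X-\dim T$. A \emph{rational quotient} is a dominant map $\pi:X\dashrightarrow Y$ with $k(Y)=k(X)^T$. Its indeterminacy locus is denoted by $\Bs$. A prime divisor of $X$ is \emph{contracted} if its image has codimension $\ge2$ in $Y$.

\subsection{Main results}

\begin{theorem}\label{main}
Let $X$ be a complete normal variety over a number field $k$, with a faithful action of a split torus and a rational quotient $\pi:X\dashrightarrow\PP^c_k$, where $c\ge1$. Assume one of the following:
\begin{enumerate}
\item $X$ is smooth and $\pi$ is a morphism;
\item $\Bs$ is non-empty, lies in $X_{sm}$ and meets no contracted divisor.
\end{enumerate}
Then $X_{sm}$ satisfies arithmetic purity.
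\end{theorem}

A map to a curve contracts no divisor. This leads to a complete answer for split actions of complexity one.

\begin{theorem}\label{one}
Let $X$ be a smooth complete $k$-variety with an action of a split torus of complexity one. If $X$ is geometrically rational, then it satisfies arithmetic purity. In all cases, Questions \ref{q1} and \ref{q2} have a positive answer for $X$ and every finite set $S$, including $S=\emptyset$.
\end{theorem}

\begin{remark}
(1) We do not assume that $X$ is projective. The number, degrees and multiplicities of the degenerate fibres are unrestricted, and the deleted subset need not be $T$-stable.

(2) Case (1) of Theorem \ref{main} is close to the toric case, and the substance is case (2). There the smooth points of $\Bs$ provide a sphere of possible degrees of curves, none of which satisfies the product formula. We contract this sphere through degrees that can be realized over $k$ by linear interpolation. The contraction is forced to pass through a degree that does satisfy the product formula (Proposition \ref{degree}).

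(3) We do not settle Question \ref{q1} for all smooth complete rational varieties. Remark \ref{limits} discusses the hypotheses.
\end{remark}

Section 2 constructs the rational curves. Section 3 deduces the two theorems and some corollaries.

\section{Rational curves on varieties with a torus action}
Let $X$ and $\pi$ be as in Theorem \ref{main}, and put $K=k(\PP^c)$. Fix a closed subset $Z\subset X$ of codimension $\ge2$ containing the singular locus, and put $U=X\setminus Z$.

The action is generically free and $T$ is split. Hence $X$ contains a $T$-stable open subset $T\times Y^0$, with $Y^0$ open in $\PP^c$, on which $\pi$ is the second projection. Each $m\in M$ thus defines a rational function $\chi^m$ on $X$, and the semi-invariant rational functions of weight $m$ are the $\varphi\chi^m$ with $\varphi\in K$. Contracted divisors lie outside $T\times Y^0$, so they are $T$-stable and finite in number.

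We use the standard language of \cite{AH,HS}. A $T$-stable prime divisor $D$ is \emph{horizontal} if it dominates $\PP^c$. If $D$ dominates a hypersurface $V(f)$, with $f$ an irreducible form, we say that $D$ \emph{lies over $f$}. In that case
\begin{equation}\label{ord}
\ord_D(\varphi)=e_D\ord_f(\varphi)\qquad(\varphi\in K^\times)
\end{equation}
for an integer $e_D\ge1$. We call $D$ \emph{reduced} if $e_D=1$.

The following lemma is where smoothness along $\Bs$ is used. The chart it produces is a Bia{\l}ynicki-Birula cell \cite{BB}.

\begin{lemma}\label{chart}
Let $z\in\Bs$ be a closed point fixed by $T$. Then $z$ is the origin of a $T$-stable open subset $V_z=\Spec k[x_1,\dots,x_n]$ that meets no contracted divisor and has the following properties.
\begin{enumerate}
\item The $x_j$ are semi-invariant, and some $\lambda\in N$ is positive on all their weights.
\item There is a basis $\ell_0,\dots,\ell_c$ of the linear forms on $\PP^c$ such that, for each irreducible form $f$ not proportional to an $\ell_j$, exactly one divisor over $f$ meets $V_z$, and this divisor is reduced.
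\end{enumerate}
There are finitely many such $z$, and the $V_z$ cover $\Bs$.
\end{lemma}

\begin{proof}
By Sumihiro's theorem \cite{Sum}, $z$ has a smooth $T$-stable affine neighbourhood $V=\Spec A$ that meets no contracted divisor. On $V$ the map $\pi$ is given by sections $y_0,\dots,y_c$ of a line bundle, with common zero locus $\Bs\cap V$. For each irreducible form $f$, the section $f(y)$ vanishes at $z$, and all components of its divisor lie over $f$. Therefore
\begin{equation}\label{seen}
\text{for every $f$, some divisor over $f$ meets $V$.}
\end{equation}
By \eqref{ord}, an element of $A^T$ has no pole on $\PP^c$, so $A^T=k$.

It follows that the maximal ideal of $z$ is $\bigoplus_{m\ne0}A_m$ and that $A$ is generated by semi-invariants of non-zero weight. No non-empty product of these generators has weight zero, since it would be a non-zero constant vanishing at $z$. So some $\lambda\in N$ is positive on their weights. Thus $A$ is positively graded and regular at its vertex, and hence is a polynomial ring on semi-invariants. This proves (1).

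Now the $y_j$ are polynomials, all of one weight $m_z$. Let $\mu$ be a monomial of weight $m_z$. By \eqref{ord} and \eqref{seen}, the function $\mu/y_0\in K$ has at most a simple pole along $y_0=0$ and no other pole. So $\mu$ is a linear combination of the $y_j$. Hence the monomials of weight $m_z$ form a basis $\ell_0,\dots,\ell_c$ of the linear forms.

Let $f$ be as in (2), and let $h$ be a prime factor of $f(y)$. It is semi-invariant. If $h$ were a variable $x_j$, up to a scalar, then $x_j$ would occur in some $\ell_i$, and the divisor $x_j=0$ would lie over both $f$ and $\ell_i$. This is impossible. Choose a monomial $\mu$ of $h$ and put $\varphi=h/\mu\in K$. This function has order $1$ along $h=0$. By \eqref{ord}, this divisor is reduced and $\ord_f\varphi=1$. Any other prime factor of $f(y)$ would then also be a zero of $h/\mu$, which is absurd. This proves (2).

The only fixed point of $V_z$ is $z$, so the fixed points in $\Bs$ are isolated. Finally, $\Bs\setminus\bigcup V_z$ is complete and $T$-stable and has no fixed point, so it is empty.
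\end{proof}

Shrink $Y^0$ so that its complement is $V(f_1\cdots f_r)$, where the $f_i$ are pairwise non-proportional irreducible forms of degrees $\delta_i$. We arrange that the $f_i$ include, up to scalars, all the forms $\ell_j$ of Lemma \ref{chart}. We also arrange that each prime divisor outside $T\times Y^0$ is contracted, is horizontal, or lies over some $f_i$.

Let $\cD_0$ be the set of horizontal divisors, let $\cD_i$ be the set of divisors over $f_i$, and put $\cD=\cD_0\cup\dots\cup\cD_r$. For $D\in\cD$ define $v_D\in N$ by $\langle m,v_D\rangle=\ord_D\chi^m$. Put
$$\sigma=\sum_{D\in\cD_0}\R_{\ge0}\,v_D\subset N_\R .$$
The generic fibre of $X\setminus\Bs\to\PP^c$ is a normal toric variety over $K$. The rays of its fan have primitive generators $v_D$, $D\in\cD_0$.

A \emph{basis} is a set $I\subset\{1,\dots,r\}$ such that $(f_i)_{i\in I}$ is a basis of the linear forms. Lemma \ref{chart} attaches a basis $I_z$ to each $z$.

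\begin{definition}\label{adm}
Let $\cC$ be the cone of vectors $\eta=(d,(\eta_D)_{D\in\cD})$ with non-negative real entries such that
$$\sum_{D\in\cD_i}e_D\eta_D=\delta_id\qquad(1\le i\le r).$$
Put $\nu(\eta)=\sum_{D}\eta_Dv_D$. We say that $\eta$ is \emph{simple at $i$} if its restriction to $\cD_i$ is supported on one reduced divisor. We call $\eta$ \emph{admissible} if $d>0$ and, for some basis $I$, it has one of the following three types.
\begin{enumerate}
\item[(A)] $\eta$ is simple at every $i\notin I$.
\end{enumerate}
In the other two types, $\eta$ is simple outside $I\cup\{j\}$ for some $j\notin I$, and its support in $\cD_j$ is contained in a pair of distinct reduced divisors $D',D''$. In addition:
\begin{enumerate}
\item[(B)] $f_j$ is linear, and $\eta_E\ge\eta_{D'}$ for some reduced $E\in\cD_i$, where $i\in I$ and $f_i$ occurs in the expansion of $f_j$ in the basis $I$;
\item[(C)] $\eta_D\ge\eta_{D'}$ for every $D\in\bigcup_{i\in I}\cD_i$ with $\eta_D>0$.
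\end{enumerate}
\end{definition}

The entry $d$ will be the degree of a curve in $\PP^c$, and the $\eta_D$ will be the intersection numbers of a lift to $X$. The product formula for the functions $\chi^m$ on this curve reads $\nu(\eta)=0$. Admissibility is unaffected by scaling $\eta$ or changing its horizontal entries.

\begin{lemma}\label{section}
Let $C_z\subset N_\R$ be the cone on which the weights of the coordinates of $V_z$ are non-negative. Then $N_\R=\sigma\cup\bigcup_zC_z$. There is a continuous map $s:\bigcup_zC_z\to\cC$, integral on $N$, with $\nu(s(\lambda))=\lambda$. For $\lambda\in C_z$, the vector $s(\lambda)$ has type {\rm(A)} for $I_z$ whenever its first entry $d(\lambda)$ is positive. This is so if $\lambda\notin\sigma$, and also if $\lambda$ is interior to $C_z$. In particular $\nu(\cC)=N_\R$.
\end{lemma}

\begin{proof}
Let $y$ be the generic point of $\PP^c$ and let $\lambda\in N$. Since $X$ is complete, the arc $u\mapsto(u^\lambda,y)$ has a limit at $u=0$. If the limit lies in $V_z$, then $\lambda\in C_z$. If it lies outside $\Bs$, then it lies in the generic fibre, and $\lambda\in\sigma$. These finitely many cones are closed, so they cover $N_\R$.

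For $D\in\cD$ let $h_D$ be an equation of $D$ on $V_z$, with $h_D=1$ if $D$ misses $V_z$. On $C_z$ put
$$s(\lambda)=\bigl(\langle m_z,\lambda\rangle,\ (\langle\wt h_D,\lambda\rangle)_D\bigr),$$
with $m_z$ as in the proof of Lemma \ref{chart}. For integral $\lambda$, these entries are the orders along the arc of the base ideal of $\pi$ and of the divisors $D$. So the definitions agree on overlaps.

Up to constants we have $f_i(y_0,\dots,y_c)=\prod_{D\in\cD_i}h_D^{e_D}$ and $\chi^m=\prod_Dh_D^{\langle m,v_D\rangle}$ on $V_z$. Taking weights gives $s(\lambda)\in\cC$ and $\nu(s(\lambda))=\lambda$. The assertion on the type is Lemma \ref{chart}(2). If $d(\lambda)=0$, then only horizontal entries of $s(\lambda)$ can be non-zero, so $\lambda\in\sigma$. Finally, $m_z$ is the weight of a non-constant monomial, so it is positive on the interior of $C_z$.
\end{proof}

\begin{proposition}\label{degree}
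In case {\rm(2)} of Theorem \ref{main}, there is an admissible integral vector $\eta$ with $\nu(\eta)=0$.
\end{proposition}

\begin{proof}
It is enough to find a rational admissible $\eta$ with $\nu(\eta)\in-\sigma$, since we may then increase the horizontal entries and clear denominators.

If $\sigma=N_\R$, take $s(\lambda)$ with $\lambda\in N$ interior to some $C_z$. If $\sigma$ is not a linear subspace, then $-v_D\notin\sigma$ for some $D\in\cD_0$, and we take $s(-v_D)$. From now on $\sigma$ is a proper linear subspace.

Let $\Theta_i$ be the simplex with vertex set $\cD_i$, and put $\Theta=\prod_{i=1}^r\Theta_i$. A vector $\eta$ with $d>0$ defines a point $\theta\in\Theta$ with barycentric coordinates $\theta_D=e_D\eta_D/(\delta_id)$. The type of $\eta$ depends only on $\theta$. Moreover $\nu(\eta)\equiv d\cdot p(\theta)$ modulo $\sigma$, where
$$p:\Theta\to N_\R/\sigma,\qquad p(\theta)=\sum_{i=1}^r\delta_i\sum_{D\in\cD_i}\frac{\theta_D}{e_D}\,v_D .$$
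The set $G\subset\Theta$ of points of type (A) or (B) is a finite union of rational polytopes. So if $p$ has a zero on $G$, it has a rational one, and we are done.

Write $\theta(\lambda)$ for the point defined by $s(\lambda)$, where $\lambda\notin\sigma$. Call an index \emph{rigid} if it lies in no $I_z$. For rigid $i$, the component $\theta_i(\lambda)$ is always a reduced vertex.

\smallskip
\emph{Step 1. Either the proposition holds, or there are a sphere $\Sigma$ and a continuous map $\theta:\Sigma\to\Theta$ such that:
\begin{enumerate}
\item[(i)] each value of $\theta$ has type {\rm(A)} for some $I_z$;
\item[(ii)] $\theta_i$ is constant for every rigid $i$;
\item[(iii)] $p\circ\theta$ maps $\Sigma$ to $(N_\R/\sigma)\setminus\{0\}$ and is not null-homotopic there.
\end{enumerate}}

Suppose first that $\dim N_\R/\sigma\ge2$. Let $\Sigma$ be the unit sphere in a complement of $\sigma$, and use $\theta(\lambda)$. Property (ii) holds because $\Sigma$ is connected, and (iii) holds because $p(\theta(\lambda))=\lambda/d(\lambda)$.

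Suppose next that $\sigma$ is the kernel of a primitive $m\in M$. Choose $\lambda_\pm\in N$ with $\langle m,\lambda_\pm\rangle=\pm1$, and put $\Sigma=\{\lambda_+,\lambda_-\}$. For rigid $i$, let $D_i^\pm$ be the vertex $\theta_i(\lambda_\pm)$ and put
$$q_i=\langle m,\,v_{D_i^+}-v_{D_i^-}\rangle\in\mathbb Z .$$
If some $q_i$ is positive, start from the integral vector $q_is(\lambda_+)$ and move one unit from the entry $D_i^+$ to the entry $D_i^-$. The result $\eta$ has type (C), with $D'=D_i^-$ and $\eta_{D'}=1$. It satisfies $\langle m,\nu(\eta)\rangle=0$, so the proposition holds. If all $q_i\le0$, redefine $\theta_i(\lambda_-)$ to be $D_i^+$ for each rigid $i$. This adds $\sum\delta_iq_i\le0$ to the negative number $\langle m,p(\theta(\lambda_-))\rangle$. So (i)--(iii) hold.

\smallskip
\emph{Step 2. A map $\theta$ satisfying {\rm(i)} and {\rm(ii)} is null-homotopic in $G$.}

Let $I_\infty$ be the set of $i$ for which $\cD_i$ has no reduced member. It is contained in every $I_z$. Let $I_{\rm mov}$ be the set of indices that are neither rigid nor in $I_\infty$. Each $j\in I_{\rm mov}$ lies in a basis together with $I_\infty$. So $f_j$ is linear and is not in the span of $(f_i)_{i\in I_\infty}$.

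For $i\in I_{\rm mov}$ fix a reduced vertex $o_i$. Let $\Gamma_i\subset\Theta_i$ be the union of the segments from $o_i$ to the reduced vertices. Define $\rho_i:\Theta_i\to\Gamma_i$ by giving each reduced vertex $D\ne o_i$ the coordinate $\max(2\theta_D-1,0)$, and giving the remainder to $o_i$. This map is continuous and fixes every reduced vertex. We perform three homotopies.

First, move $\theta_i$ linearly to $\rho_i(\theta_i)$ for all $i\in I_{\rm mov}$. Components at reduced vertices do not move, so each point keeps type (A) for its basis $I_z$. At the end, $\theta_i\in\Gamma_i$ for all $i\in I_{\rm mov}$. In particular each such $\theta_i$ has a coordinate $\ge1/2$ at a reduced vertex.

Second, take the indices $j\in I_{\rm mov}$ one at a time, and move $\theta_j$ linearly to $o_j$ inside $\Gamma_j$. Consider a point of $\Sigma$, with basis $I_z$, while $\theta_j$ is moving. All components outside $I_z\cup\{j\}$ are reduced vertices. If $j\in I_z$, or if $\theta_j$ is a reduced vertex, the type is (A). Otherwise $\theta_j$ lies between two reduced vertices. Let $D'$ be one with coordinate $\le1/2$. The expansion of $f_j$ in the basis $I_z$ involves some $i\notin I_\infty$. Then $i\in I_{\rm mov}$, so some reduced $E\in\cD_i$ has $\theta_E\ge1/2$. Since $\delta_i=\delta_j=1$, the type is (B).

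Third, contract the components indexed by $I_\infty$ linearly to a point. The type is (A) throughout, and the final map is constant.

\smallskip
If $p$ had no zero on $G$, Step 2 would contradict (iii).
\end{proof}

We now turn degrees into curves. Let $Z^T$ be the largest $T$-stable closed subset of $Z$. For each $D\in\cD$, choose a $T$-stable affine open subset $V_D\subset X\setminus Z^T$ that meets $D$, and finitely many semi-invariant generators $\varphi\chi^m$ of its coordinate ring.

Let $Y^1\subset Y^0$ be a dense open subset on which all these $\varphi$ are units, and over which the fibres of $Z\cap(T\times Y^0)$ have codimension $\ge2$ in $T$. Let $B\subset\PP^c$ be a closed subset of codimension $\ge2$ that contains:
\begin{itemize}
\item the intersections $V(f_i)\cap V(f_j)$ for $i\ne j$;
\item the intersections of each $V(f_i)$ with the other components of the divisors $\dv\varphi$;
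\item the points $y\in Y^0$ with $T\times\{y\}\subset Z$.
\end{itemize}

\begin{definition}
A \emph{datum} over a field $F\supset k$ consists of a morphism $g:\PP^1_F\to\PP^c\setminus B$ with $g(0)\in Y^1$, together with effective divisors $\Delta_D$ on $\PP^1_F$ for $D\in\cD$. We require that their supports are pairwise disjoint and avoid $0$, that $g$ maps $\Delta_D$ into $Y^1$ for $D\in\cD_0$, and that
$$g^*V(f_i)=\sum_{D\in\cD_i}e_D\Delta_D\quad(1\le i\le r),\qquad\sum_{D\in\cD}\deg(\Delta_D)\,v_D=0 .$$
Its \emph{torus part} is the unique $\vartheta\in T(F(u))$ with divisor $\sum_D\Delta_D\otimes v_D$ and $\vartheta(0)=1$.
\end{definition}

\begin{lemma}\label{lift}
Given a datum over $F$, let $\omega$ be the generic point of $T_F$. Then $(\omega\vartheta,g)$ extends to a morphism $\PP^1_{F(\omega)}\to U$.
\end{lemma}

\begin{proof}
Extend $(\vartheta,g)$ to $\gamma:\PP^1_F\to X$. Let $\alpha$ be a point of multiplicity $a>0$ in $\Delta_D$. By \eqref{ord} and the choice of $B$ and $Y^1$, each chosen generator $h$ of the ring of $V_D$ satisfies $\ord_\alpha\gamma^*h=a\ord_Dh\ge0$. So $\gamma(\alpha)\in V_D$. A point outside all the $\Delta_D$ is mapped to $T\times(Y^0\setminus B)$. Hence $\gamma$ avoids $Z^T$.

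Consider the closed set $\{(u,t):t\gamma(u)\in Z\}\subset\PP^1\times T$. All its fibres over $\PP^1$ have codimension $\ge1$ in $T$, and all but finitely many have codimension $\ge2$. So it does not dominate $T$.
\end{proof}

\begin{lemma}\label{real}
Let $\eta$ be an admissible integral vector with $\nu(\eta)=0$. After replacing $\eta$ by a positive multiple, there is a datum with $\deg\Delta_D=\eta_D$ over a purely transcendental extension $F$ of $K$, such that $g(0)$ is the generic point of $\PP^c$.
\end{lemma}

\begin{proof}
Keep the notation of Definition \ref{adm}. In types (B) and (C) put $b=\eta_{D'}$. We may assume $b>0$, as otherwise the type is (A).

Let $J$ be the set of $D\in\bigcup_{i\in I}\cD_i$ with $\eta_D>0$. Let $\xi=(\xi_i)_{i\in I}$ be indeterminates. Over $k(\xi)$, define $\Phi:\Aff^J\to\Aff^{c+1}$ by
$$f_i(\Phi(x))=\xi_i\prod_{D\in J\cap\cD_i}x_D^{e_D}\qquad(i\in I).$$
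This map is flat, and it restricts to a smooth surjection between the open tori. Let $B'\subset\Aff^J$ consist of the points where two coordinates vanish, or where $\Phi$ vanishes, or where $[\Phi]\in B$. It is closed of codimension $\ge2$. In types (B) and (C) put $h=f_j\circ\Phi$.

We construct binary forms $x_D$ of degrees $\eta_D$ for $D\in J$. A \emph{generic form} is one whose coefficients are new indeterminates.

In type (A), take all $x_D$ generic and put $R=1$.

In type (B), take $x_D$ generic for $D\ne E$. Let $R$ be a form of degree $b$ with distinct roots $\alpha_1,\dots,\alpha_b\in k^\times$. The polynomial $h$ has degree one in $x_E$, and the coefficient of $x_E$ is a non-zero constant times a monomial. So the equations $h(x(\alpha_l))=0$ determine the values $x_E(\alpha_l)$. Let $x_E^*$ be the Lagrange interpolation polynomial of these values, viewed as a form of degree $\eta_E$. Put $x_E=x_E^*+Rs_E$, with $s_E$ generic of degree $\eta_E-b\ge0$. Each $x(\alpha_l)$ is then the generic point of a component of $h=0$ on which $\partial h/\partial x_E\ne0$.

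In type (C), choose a closed point $w\notin B'$ with $h(w)=0$ and $dh(w)\neq0$. Such a point exists because $V(f_j)$ meets the open torus. Let $L$ be its residue field, and scale $\eta$ so that $[L:k(\xi)]$ divides $b$. Choose a squarefree form $R$ of degree $b$ whose zeros are closed points of $\Aff^1\setminus\{0\}$ with residue field $L$. By the Chinese remainder theorem there are polynomials $x_D^*$ of degree $<b$ such that $x^*$ takes the value $w$ at these zeros. Put $x_D=x_D^*+Rs_D$, with $s_D$ generic of degree $\eta_D-b\ge0$.

In every type, $x(u)\notin B'$ at the zeros of $R$. For any other $u$, the map sending the indeterminate coefficients to $x(u)$ is smooth. So the pairs consisting of coefficients and a point $u$ with $R(u)\neq0$ and $x(u)\in B'$ have codimension $\ge2$, and they do not dominate the space of coefficients. Thus $x$ avoids $B'$, and $g=[\Phi(x)]$ is a morphism of degree $d$ to $\PP^c\setminus B$.

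Let $F$ be the field generated by $\xi$ and the coefficients. We may replace the constant coefficients of the generic forms by the values $x_D(0)$, and then replace $\xi$ by the coordinates of $\Phi(x(0))$. This gives another set of algebraically independent generators of $F$. Hence $g(0)$ is the generic point of $\PP^c$, and $F$ is purely transcendental over $K$.

It remains to define the divisors. For $i\in I$ and $D\in\cD_i$, put $\Delta_D=\dv x_D$ if $D\in J$, and $\Delta_D=0$ otherwise. For $i\notin I$, other than $j$ in types (B) and (C), assign all of $g^*V(f_i)$ to the divisor on which $\eta$ is supported.

In types (B) and (C), the zeros $\alpha$ of $R$ are simple zeros of $h(x)$. Indeed, the derivative of $h(x)$ at $\alpha$ is a non-constant affine function of the values $s_D(\alpha)$. So the divisors $\Delta_{D'}=\dv R$ and $\Delta_{D''}=g^*V(f_j)-\dv R$ are effective and disjoint. The remaining vertical $\Delta_D$ are zero.

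For $D\in\cD_0$, take $\eta_D$ rational points of $g^{-1}(Y^1)\setminus\{0\}$, all chosen distinct.
\end{proof}

The next proposition shows that a single datum can be modified so as to move points along the orbits of $T$.

\begin{proposition}\label{connect}
In case {\rm(2)} of Theorem \ref{main}, there are an integer $q\ge1$ and a dense open subset $\Omega\subset U\times T$ with the following property. For each $(P,\tau)\in\Omega(k)$, some $k$-morphism $\PP^1\to U$ sends $0$ to $P$ and $1$ to $\tau^qP$.
\end{proposition}

\begin{proof}
Take the datum over $F$ given by Proposition \ref{degree} and Lemma \ref{real}, with degree vector $\eta$. After a change of coordinate fixing $0$, no $\Delta_D$ contains $\infty$. For each $D$ with $\eta_D>0$, choose a closed point $\alpha_D$ of $\Delta_D$, of multiplicity $a_D$.

Consider the following finite list of \emph{moves}. Each consists of a closed point $\alpha$, a positive integer $\varepsilon$ and a vector $w\in N$.
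\begin{enumerate}
\item For distinct $D,D'\in\cD_i$ with $i\ge1$ and $\eta_D>0$: the triple $\bigl(\alpha_D,\ e_{D'},\ a_D(e_Dv_{D'}-e_{D'}v_D)\bigr)$.
\item For $D\in\cD_0$ with $\eta_D>0$: the triple $(\alpha_D,\,1,\,-a_Dv_D)$.
\item For $D\in\cD_0$: the triple $(\beta,\,1,\,v_D)$, where $\beta\in F^\times$ lies in $g^{-1}(Y^1)$ and in none of the divisors of the datum.
\end{enumerate}

We claim that the vectors $w$ generate $N_\R$ as a cone. Suppose that $m\in M_\R$ is non-negative on all of them. On each $\cD_i$ with $i\ge1$, the function $\langle m,v_D\rangle/e_D$ is then minimal at every $D$ in the support of $\eta$. On $\cD_0$, the function $\langle m,v_D\rangle$ is non-negative, and it vanishes on the support of $\eta$. Hence every $\eta'\in\cC$, with first entry $d'$, satisfies
$$\langle m,\nu(\eta')\rangle\ge\frac{d'}{d}\langle m,\nu(\eta)\rangle=0 .$$
Since $\nu(\cC)=N_\R$ by Lemma \ref{section}, we get $m=0$. This proves the claim.

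Number the moves as $(\alpha_l,\varepsilon_l,w_l)$. Put $L_l=F(\alpha_l)$ and $n_l=[L_l:F]$. By the claim there are integers $b_l\ge2$ with $\sum b_ln_lw_l=0$, and the $n_lw_l$ generate a subgroup containing $qN$ for some $q\ge1$. Let $\tau$ be the generic point of $T_F$, and replace $F$ and $L_l$ by $F(\tau)$ and $L_l(\tau)$. We can write
$$\tau^q=\prod_lt_l^{\,n_lw_l}\qquad\text{with }t_l\in F^\times .$$

Choose general polynomials $\tilde A_l\in L_l[u]$ of degree $b_l$, subject to $\tilde A_l(0)=1$ and $\tilde A_l(1)=t_l$. Let $A_l\in F[u]$ be the norm of $\tilde A_l$. Over $\bar F$ the conjugates of the $\tilde A_l$ vary independently, and since $b_l\ge2$ they have no fixed zero. So the $A_l$ are squarefree and pairwise coprime, and
$$F[u]/(A_l^{\varepsilon_l+1})\cong L_l[u]/(\tilde A_l^{\varepsilon_l+1}).$$
By the Chinese remainder theorem there is a non-constant $\psi\in F[u]$ with
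$$\psi(0)=\psi(1)=0,\qquad\psi\equiv\alpha_l+\tilde A_l^{\varepsilon_l}\pmod{\tilde A_l^{\varepsilon_l+1}}\quad\text{for all }l.$$
Thus $\psi$ maps the divisor $H_l$ of zeros of $A_l$ to $\alpha_l$, with ramification index exactly $\varepsilon_l$.

Pull the datum back by $\psi$, and alter it along each $H_l$ according to the kind of move:
\begin{enumerate}
\item remove $a_De_{D'}H_l$ from $\psi^*\Delta_D$ and add $a_De_DH_l$ to $\psi^*\Delta_{D'}$;
\item remove $a_DH_l$ from $\psi^*\Delta_D$;
\item add $H_l$ to $\psi^*\Delta_D$.
\end{enumerate}
In (1) and (2) we remove the whole multiplicity along $H_l$, so the supports stay disjoint. The sums $\sum_{D\in\cD_i}e_D\psi^*\Delta_D$ do not change, and $\sum_l\deg(H_l)w_l=0$. We therefore obtain a datum with map $g\circ\psi$. Its torus part is
$$\vartheta'=(\vartheta\circ\psi)\prod_lA_l^{w_l},\qquad\text{and}\qquad\vartheta'(1)=\tau^q .$$

Lemma \ref{lift} now gives a morphism $\PP^1_{F(\omega)}\to U$ that sends $0$ to $P=(\omega,g(0))$ and $1$ to $\tau^qP$. The pair $(P,\tau)$ is the generic point of $U\times T$, and $F(\omega)$ is purely transcendental over the infinite field $k(U\times T)$. Specializing the extra variables gives such a morphism over $k(U\times T)$. It spreads out over a dense open subset $\Omega$.
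\end{proof}

When $\pi$ is a morphism, lines in $\PP^c$ suffice.

\begin{proposition}\label{fibred}
In case {\rm(1)} of Theorem \ref{main}, there is a dense open subset $\Omega\subset U\times U$ such that, for each $(P,Q)\in\Omega(k)$, some $k$-morphism $\PP^1\to U$ sends $0$ to $P$ and $1$ to $Q$.
\end{proposition}

\begin{proof}
The generic fibre of $\pi$ is a smooth complete toric variety, so the $v_D$ with $D\in\cD_0$ generate $N$ as a monoid. The rational section $y\mapsto(1,y)$ extends to the generic point of each $V(f_i)$. Pulling back the sum of Cartier divisors $\sum_{D\in\cD_i}e_DD$ along it gives multiplicity one. So each $\cD_i$ contains a reduced divisor $D_i$.

Let $(y,y',\tau)$ be the generic point of $\PP^c\times\PP^c\times T$. Let $g$ parametrize the line through $y$ and $y'$, with $g(0)=y$, $g(1)=y'$ and $g(\infty)\in Y^1$. This line avoids $B$. Put $\Delta_{D_i}=g^*V(f_i)$, and let the other vertical $\Delta_D$ be zero.

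Choose integers $\eta_D\ge2$ for $D\in\cD_0$ with $\sum_i\delta_iv_{D_i}+\sum_{D\in\cD_0}\eta_Dv_D=0$. Given non-zero scalars $t_D$, let $\Delta_D$ be the zeros of a general polynomial $A_D$ of degree $\eta_D$ with $A_D(0)=1$ and $A_D(1)=t_D$. This is a datum, and $\vartheta(1)$ is $\prod t_D^{v_D}$ times a factor independent of the $t_D$. So we can arrange that $\vartheta(1)=\tau$. Now apply Lemma \ref{lift} and spread out as before.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main}}
We use the following result of Wei \cite[Lemma 2.1]{Wei} and Cao--Xu \cite{CX}: the complement of a closed subset of codimension $\ge2$ in $\Aff^n_k$ satisfies strong approximation off any single place $v_0$. The next lemma adds some control at $v_0$. A related statement for invariant subsets is \cite[Section 2]{Wang}.

\begin{lemma}\label{affine}
Let $T$ act diagonally on $V=\Aff^n_k$, and suppose that $\lambda\in N$ acts with positive weights. Let $Z'\subset V$ be closed of codimension $\ge2$, let $V'\subset V$ be dense and open, and let $q\ge1$. Let $W'\subset(V\setminus Z')(\Ad_k^{\{v_0\}})$ and $W_0\subset V(k_{v_0})$ be non-empty open sets. Then there are $P\in V'(k)\cap W'$ and $\tau\in T(k)$ with $\tau^qP\in W_0$.
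\end{lemma}

\begin{proof}
Choose rational points $P_0\in W'$ and $P_1\in W_0$. For $b\in V(k)$ consider the polynomial curve
$$\gamma(u)=P_0+ub+u^{2q\lambda}\cdot P_1 .$$
The pairs $(u,b)$ with $u\neq0$ and $\gamma(u)\in Z'$ form a set of dimension at most $n-1$. So for general $b$ we have $\gamma(\Aff^1)\subset V\setminus Z'$ and $\gamma(1)\in V'$.

The set $\gamma^{-1}(W')$ contains a compact neighbourhood of $0$ in $\Ad_k^{\{v_0\}}$. This neighbourhood contains infinitely many $u\in k$, by strong approximation on $\Aff^1$. They are unbounded at $v_0$, because $k$ is discrete in $\Ad_k$. All weights of $2q\lambda$ are at least $2$, so $u^{-2q\lambda}\cdot\gamma(u)\to P_1$ as $|u|_{v_0}\to\infty$. Take $P=\gamma(u)$ and $\tau=u^{-2\lambda}$ with $|u|_{v_0}$ large.
\end{proof}

Let $U=X\setminus Z$ be as in Section 2, and let $W=\prod_vW_v$ be a non-empty basic open subset of $U(\Ad_k)$. It suffices to find a $k$-morphism $\gamma:\PP^1\to U$ such that
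\begin{equation}\label{goal}
\text{for every place $v$, either $\gamma(0)\in W_v$ or $\gamma(1)\in W_v$.}
\end{equation}
Indeed, $\gamma^{-1}(W)$ is then a non-empty open subset of $\PP^1(\Ad_k)=\prod_v\PP^1(k_v)$, and so it contains a rational point. This use of a curve through two points goes back to \cite{Wei,Chen}; see also \cite{Zh1,Zh2}.

In case (1), take $\Omega$ from Proposition \ref{fibred}, and let $\Omega_1\subset U$ be its first projection. Let $S$ be a finite set of places outside which $W_v$ is the set of integral points of a model. Since $U$ is rational, weak approximation gives $P\in\Omega_1(k)$ lying in $W_v$ for all $v\in S$. The set $S'$ of places with $P\notin W_v$ is finite. Weak approximation also gives $Q\in U(k)$ with $(P,Q)\in\Omega$ and $Q\in W_v$ for all $v\in S'$. The curve joining $P$ and $Q$ satisfies \eqref{goal}.

In case (2), take $q$ and $\Omega$ from Proposition \ref{connect}, and again let $\Omega_1$ be the first projection of $\Omega$. Fix a chart $V=V_z$ and a place $v_0$. Since $U$ is smooth, each $W_v$ meets $V(k_v)$. Moreover $V\setminus Z$ has integral points at almost all places. Hence the inverse image of $W$ in $(V\setminus Z)(\Ad_k)$ is open and non-empty.

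By Lemma \ref{affine}, there are $P\in\Omega_1(k)$ and $\tau\in T(k)$ with
$$P\in W_v\ \text{ for all }v\ne v_0,\qquad\tau^qP\in W_{v_0}.$$
The last condition is open in $\tau\in T(k_{v_0})$, so we may also assume that $(P,\tau)\in\Omega$. The curve joining $P$ and $\tau^qP$ satisfies \eqref{goal}.
\qed

\begin{corollary}\label{nocontr}
Let $X$ be a smooth complete variety with an action of a split torus, and suppose that it has a rational quotient $X\dashrightarrow\PP^c_k$, $c\ge1$, that contracts no divisor. Then $X$ satisfies arithmetic purity.
\end{corollary}

\begin{proof}
One of the two cases of Theorem \ref{main} applies, according to whether $\Bs$ is empty.
\end{proof}

This covers, in every complexity, the smooth general arrangement varieties of Hausen, Hische and Wrobel \cite{HHW} whose defining data are split over $k$. For those varieties the $f_i$ define hyperplanes in general position. The corollary allows arbitrary hypersurfaces.

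\begin{corollary}
Let $X$ be as in Theorem \ref{main}, and let $X'\to X$ be a proper birational morphism with $X'$ smooth. Then $X'$ satisfies arithmetic purity, whether or not the action lifts to $X'$.
\end{corollary}

\begin{proof}
Let $U'\subset X'$ be open with complement of codimension $\ge2$. It contains an open subset $U$ that maps isomorphically onto an open subset of $X_{sm}$ with complement of codimension $\ge2$. Since $U'$ is smooth, $U(\Ad_k)$ has dense image in $U'(\Ad_k)$. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}\label{limits}
(1) Under the $abc$ conjecture, smoothness along $\Bs$ cannot be dropped. This contrasts with the toric case, where normality suffices \cite{Chen,WXZ}. Consider the normal fourfold
$$X:\quad x_0^6z_0+x_1^6z_1+x_2^6z_2=0\qquad\text{in }\PP^5_{\mathbb Q}.$$
It has a split torus action of complexity one. Let $U$ be the complement of the eight planes on which all three terms vanish. It is smooth. Its Brauer group is constant, since it contains $\Aff^4$ minus a subset of codimension $2$.

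Take a primitive integral point of height $H$ that lies in $U(\mathbb Z_p)$ for all $p$ and is close to $(1:1:1:1:1:-2)$ at the real place. Its three terms are coprime and have size $\asymp H^7$, while the radical of their product is at most $H^6$. The $abc$ conjecture allows only finitely many such points, so $U$ would fail strong approximation.

(2) For $T=1$, the statement of Corollary \ref{nocontr} without the hypothesis on contracted divisors is arithmetic purity for all smooth complete rational varieties. Our method does not reach this.

(3) For non-split tori, complexity one includes the conic bundles $y^2-az^2=f(t)$ with $f$ of arbitrary degree. For these, even the density of rational points in the Brauer--Manin set is not known in general.
\end{remark}

\subsection{Proof of Theorem \ref{one}}
We may assume that the action is faithful. If $X(\Ad_k)=\emptyset$ there is nothing to prove, so suppose that $X(\Ad_k)\neq\emptyset$. Let $C$ be the smooth projective curve with function field $k(X)^T$. Then $X$ is birational to $T\times C$.

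Suppose that $C$ has genus $0$, which is the case exactly when $X$ is geometrically rational. Since $X$ is smooth, its local points are Zariski dense. So $C$ has points over every completion, and $C\cong\PP^1_k$. By Corollary \ref{nocontr}, $X$ satisfies arithmetic purity. This gives the conclusions of both questions for every $S$.

Suppose that $C$ has positive genus. Then $X\to C$ is a morphism with geometrically integral generic fibre, so $X_{\bar k}$ is not simply connected. By Min\v{c}hev's theorem \cite{Min}, $X$ fails strong approximation off every finite set. Moreover $\Pic(X_{\bar k})$ contains $\Pic^0(C_{\bar k})$, so it is not finitely generated. Thus $X$ satisfies the hypothesis of neither question.
\qed

\end{document}
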